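\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\one}{\mathbf 1}

\title[An elementary proof of the product-difference theorem]
{An Elementary Proof of the Uniform\\ Product-Difference Theorem in $\mathbb Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Fish, Goswami and Liu showed that for each $\delta>0$
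there is a positive integer $K(\delta)$ with
\[
K(\delta)\Z\subseteq\{xy:(x,y)\in E-E\}
\]
whenever $E\subseteq\Z^2$ has upper Banach density at least $\delta$. We give a
short elementary proof, based on counting divisors of a factorial and on two
applications of the Cauchy--Schwarz inequality. It needs neither ergodic theory
nor Fourier analysis. It is also effective: one may take for $K(\delta)$ the
factorial of an integer of size $O(\delta^{-20})$, while any valid choice is at
least exponential in $1/\delta$.
\end{abstract}

\maketitle

\section{Introduction}

For subsets $A,B$ of a commutative ring, let $A+B$, $A-B$ and $A\cdot B$ be the
sets of sums, differences and products of an element of $A$ and an element of
$B$. Erd\H{o}s and Szemer\'edi \cite{ES} proved that $A+A$ and $A\cdot A$ cannot
both be small when $A$ is a finite set of integers. For sets of positive density,
the corresponding expectation is that taking differences and then products should
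produce a whole ideal.

Bj\"orklund and Fish \cite{BF16} found such behavior in difference sets of
matrices. Fish \cite[Corollary~1.1]{Fish} then proved that if
$E_1,E_2\subseteq\Z$ have positive density, the set $(E_1-E_1)\cdot(E_2-E_2)$
contains $k\Z$ for some $k\geq1$ bounded in terms of the densities. Shkredov
\cite{Shk} gave a quantitative version in $\Z/N\Z$. Fish asked whether
$E_1\times E_2$ can be replaced by an arbitrary subset of $\Z^2$ that is dense in
the following sense.

\begin{definition}[Upper Banach density]
The upper Banach density of $E\subseteq\Z^2$ is
\[
 d^\star(E)=\lim_{N\to\infty}\sup_{z\in\Z^2}
 \frac{|E\cap(z+[-N,N]^2)|}{(2N+1)^2}.
\]
\end{definition}

Put $P(E)=\{xy:(x,y)\in E-E\}$.

\begin{problem}[{\cite[Problem~2]{Fish}}]\label{qn}
If $d^\star(E)>0$, must $P(E)$ contain $k\Z$ for some $k\geq1$ bounded in terms
of $d^\star(E)$?
\end{problem}

After a partial result of Goswami \cite{G}, Problem~\ref{qn} was solved by
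Goswami and Liu \cite{GL}. Their proof rests on the classification of the
measures on $\widehat\Q^2$ that are invariant under reciprocal scaling. This
classification is due to Bj\"orklund and Fish \cite[Corollary~1.6]{BF25}, and in
\cite{GL} it is deduced from a rigidity theorem of Einsiedler and Lindenstrauss
\cite{EL}.

Skinner \cite{Sk} recently gave a shorter, self-contained ergodic proof, which
also covers many forms other than $xy$. He uses Furstenberg's correspondence
principle and a transference principle to reduce the problem to recurrence for
$\Q^2$-actions. He then applies Bochner's theorem, takes a weak-$*$ limit of
averaged spectral measures on $\widehat\Q^2$, splits the limit into two parts,
identifies a marginal of each, and concludes with van der Corput's inequality.
Both proofs obtain the modulus by compactness, and neither states a bound for it.

We prove the theorem of Goswami and Liu by a direct computation with finite sums,
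which also gives a value for the modulus.

\begin{theorem}\label{thm:main}
For $0<\delta\leq1$, let
\[
 K(\delta)=(8m^5)!,\qquad\text{where } m=\lceil(22/\delta)^4\rceil .
\]
Then $K(\delta)\Z\subseteq P(E)$ for every $E\subseteq\Z^2$ with
$d^\star(E)\geq\delta$.
\end{theorem}

Apart from the power of $\delta$, this bound has the right shape.

\begin{corollary}\label{cor:size}
Let $K_0(\delta)$ be the least positive integer that can replace $K(\delta)$ in
Theorem~\ref{thm:main}. For $0<\delta\leq1/2$,
\[
 \delta^{-1}\ll\log K_0(\delta)\ll\delta^{-20}\log(1/\delta).
\]
\end{corollary}

Goswami and Liu applied their theorem to differences of squares, settling
\cite[Problem~1]{Fish} and a conjecture of Davies \cite[Conjecture~6]{Dav}, and
to the rings $\Z_N=\Z/N\Z$. These applications now have explicit constants.

\begin{corollary}\label{cor:squares}
If $E\subseteq\Z^2$ and $d^\star(E)\geq\delta>0$, then
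\[
 4K(\delta)\Z\subseteq\{x^2-y^2:(x,y)\in E-E\}.
\]
\end{corollary}

\begin{corollary}\label{cor:cyclic}
If $E\subseteq\Z_N^2$ and $|E|\geq\delta N^2>0$, then
\[
 d\Z_N\subseteq\{xy:(x,y)\in E-E\},\qquad
 d'\Z_N\subseteq\{x^2-y^2:(x,y)\in E-E\},
\]
where $d=\gcd(K(\delta),N)$ and $d'=\gcd(4K(\delta),N)$.
\end{corollary}

\subsection*{Overview of the proof}

The normalized autocorrelation of $\one_E-d^\star(E)$ is positive definite and
equals $-d^\star(E)$ outside $E-E$. So it is enough to show that a positive
definite function $\phi$ has an almost nonnegative average over the integer
points of the hyperbola $xy=L!$, for a suitable large $L$. Writing $\Phi(a,b)$
for the average of $\phi(ax,by)$ over these points, we need a lower bound for
$\Phi(1,1)$. There are three steps.

\begin{enumerate}
\item[\textbf{Step 1.}] \textbf{Divisors of a factorial.}
A given nonzero integer divides most divisors of $L!$. Hence, away from the axes,
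$\Phi(a,b)$ is nearly a function of $ab$, and $\Phi(0,t)$ is nearly constant for
$t\neq0$.

\item[\textbf{Step 2.}] \textbf{Spread points.}
By Step~1 and Cauchy--Schwarz, the mean of $\Phi$ is nearly the same for all
random points $(a,b)$ whose product $ab$ takes no value with large probability.

\item[\textbf{Step 3.}] \textbf{Translating the hyperbola.}
The product is constant on the curve $ab=1$, but it is at most two-to-one on every
other translate of this curve. Step~2 then shows that the mean of $\Phi$ on a
translate is almost nonnegative, and that the curve is close to its translate in
the seminorm defined by $\Phi$. A second use of Cauchy--Schwarz carries the lower
bound back to the curve.
\end{enumerate}

Several ingredients come from earlier work. Multiplicative averaging along the
hyperbola is the approach of \cite{BF25}. Its form as an average over divisors,
and the final stretching of one coordinate, are taken from \cite{GL}, and
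Proposition~\ref{prop:key} below is an effective counterpart of
\cite[Proposition~2.10]{GL}. Constancy along an axis is the observation behind
\cite[Lemma~2.4]{GL}. Differences of the points $(i,1/i)$ are used in
\cite[Lemma~A.4]{Sk}, which is the argument closest to ours, and the reduction to
a quadratic equation recalls Kloosterman's fourth-moment bound \cite{Kl}. The
simplification comes from the comparison in Steps~2 and~3. We never need to
identify the common value in Step~2, so there is no invariant measure to
construct, decompose or classify, and approximate invariance suffices.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries on Positive Definite Functions}

An even real function $\phi$ on an abelian group $G$ is \emph{positive definite}
if the symmetric bilinear form
\begin{equation}\label{eq:form}
 \langle\mu,\nu\rangle=\sum_{v,w\in G}\mu(v)\nu(w)\phi(v-w)
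\end{equation}
on finitely supported real functions satisfies
$\|\mu\|^2:=\langle\mu,\mu\rangle\geq0$ for all $\mu$. The Cauchy--Schwarz
inequality holds for such a form. Applied to the point masses $\one_v$ and
$\one_0$, it gives $|\phi(v)|\leq\phi(0)$. Positive definiteness is preserved by
averaging and by composition with a homomorphism. It is also preserved by
extension by zero to a larger group, since \eqref{eq:form} then splits as a sum
over cosets.

The next lemma is standard, and it is the only place where a limit is taken.

\begin{lemma}\label{lem:corr}
If $E\subseteq\Z^2$ and $\rho=d^\star(E)>0$, there is a positive definite
function $\phi_E$ on $\Z^2$ with $\phi_E(0)\leq1$ and $\phi_E(v)=-\rho$ for all
$v\notin E-E$.
\end{lemma}

\begin{proof}
Choose squares $B_k$ with $|B_k|\to\infty$ and $|E\cap B_k|/|B_k|\to\rho$. After
passing to a diagonal subsequence, we may define, for all $v\in\Z^2$,
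\[
 \phi_E(v)=\lim_{k\to\infty}\frac{|E\cap(E-v)\cap B_k|}{\rho|B_k|}-\rho .
\]
This equals $1-\rho$ at the origin and $-\rho$ outside $E-E$. Let
$f=\one_E-\rho$. Translating $B_k$ by a fixed vector changes only $o(|B_k|)$ of
its points, so
\[
 \phi_E(v-w)=\lim_{k\to\infty}\frac1{\rho|B_k|}\sum_{z\in B_k}f(z+v)f(z+w).
\]
Thus $\phi_E$ is even, and $\rho\langle\mu,\mu\rangle$ is a limit of averages of
the squares $\bigl(\sum_v\mu(v)f(z+v)\bigr)^2$.
\end{proof}

\subsection{Averaging over the Divisors of a Factorial}

Fix an integer $m\geq2$, and set
\[
 L=8m^5,\qquad H=\{(x,y)\in\Z^2:xy=L!\}.
\]
Let $\phi$ be any positive definite function on $\Z^2$ with $\phi(0)\leq1$.
Extend it by zero to $\Q^2$, and define
\[
 \Phi(a,b)=\frac1{|H|}\sum_{(x,y)\in H}\phi(ax,by)\qquad(a,b\in\Q).
\]
Then $\Phi$ is positive definite on $\Q^2$ and $|\Phi|\leq1$. From now on,
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the form \eqref{eq:form}
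defined by $\Phi$. A rational number has \emph{height at most $R$} if it can be
written as $q/r$ with integers $|q|,|r|\leq R$.

\begin{lemma}\label{lem:inv}
If $a,b\in\Q$ and $s\neq0$ has height at most $2m^4$, then
\[
 |\Phi(sa,b)-\Phi(a,sb)|\leq1/m .
\]
\end{lemma}

\begin{proof}
First let $s$ be a nonzero integer, and choose $(x,y)\in H$ uniformly at random.
The exponent of a prime $p$ in $x$ is uniform on $\{0,1,\dots,v_p(L!)\}$, a set
of more than $L/p$ elements. Hence
\[
 \Pr(s\nmid y)=\Pr(s\nmid x)\leq\sum_{p^k\,\|\,s}\frac{kp}{L}\leq\frac{|s|}L .
\]
The substitution $(x,y)\mapsto(sx,y/s)$ matches the terms of $\Phi(sa,b)$ having
$s\mid y$ with the terms of $\Phi(a,sb)$ having $s\mid x$. The other terms have
absolute value at most $1$, so $|\Phi(sa,b)-\Phi(a,sb)|\leq2|s|/L$.

For $s=q/r$, use the integer case to compare both $\Phi(sa,b)$ and $\Phi(a,sb)$
with $\Phi(a/r,qb)$. The total error is at most $2(|q|+|r|)/L\leq1/m$.
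\end{proof}

\subsection{Spread Points}

Call a random point $(a,b)\in\Q^2$ \emph{spread} if $a$, $b$ and $ab$ always have
height at most $m^2$, and $\Pr(ab=t)\leq2/m$ for every $t\in\Q$.

\begin{lemma}\label{lem:spread}
If $(a,b)$ and $(a',b')$ are spread, then
\[
 |\Ex\Phi(a,b)-\Ex\Phi(a',b')|\leq14/\sqrt m .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:inv} gives $|\Phi(a,b)-\Phi(1,ab)|\leq1/m$ unless $a=0$, which has
probability at most $2/m$. So $\Ex\Phi(a,b)$ is within $5/m$ of $\Ex\Phi(1,ab)$,
and likewise for $(a',b')$. Put
\[
 c_t=\Pr(ab=t)-\Pr(a'b'=t),\qquad \mu=\sum_tc_t\one_{(0,t)}.
\]
By Cauchy--Schwarz,
\[
 |\Ex\Phi(1,ab)-\Ex\Phi(1,a'b')|=|\langle\mu,\one_{(-1,0)}\rangle|\leq\|\mu\|.
\]
We have $\sum_tc_t=0$, $\sum_t|c_t|\leq2$ and $|c_t|\leq2/m$. If $t\neq t'$ have
height at most $m^2$, then Lemma~\ref{lem:inv} with $s=t-t'$ gives
$|\Phi(0,t-t')-\Phi(0,1)|\leq1/m$. Therefore
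\[
 \|\mu\|^2=\sum_{t,t'}c_tc_{t'}\bigl(\Phi(0,t-t')-\Phi(0,1)\bigr)
 \leq2\sum_tc_t^2+\frac1m\Bigl(\sum_t|c_t|\Bigr)^2\leq\frac{12}m .
\]
The lemma follows, since $10/m+\sqrt{12/m}\leq14/\sqrt m$.
\end{proof}

\subsection{Translating the Hyperbola}

\begin{proposition}\label{prop:key}
Every positive definite function $\phi$ on $\Z^2$ with $\phi(0)\leq1$ satisfies
\[
 \frac1{|H|}\sum_{(x,y)\in H}\phi(x,y)\geq-21m^{-1/4}.
\]
\end{proposition}

\begin{proof}
The left side is $\Phi(1,1)$. Let $i,j$ be independent and uniform in
$\{1,\dots,m\}$, and write $h_i=(i,1/i)$ and $e=(1,0)$. We claim that the three
random points
\[
 h_i+e,\qquad h_i-h_j,\qquad h_i-h_j+e
\]
are spread. Their coordinates have height at most $m^2$, and so do their
coordinate products
\[
 \frac{i+1}{i},\qquad\frac{(i-j)(j-i)}{ij},\qquad\frac{(i-j+1)(j-i)}{ij}.
\]
Once $j$ is fixed, each point has the form $h_i+(\alpha,\beta)$ with
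$(\alpha,\beta)\neq(0,0)$. Its coordinate product equals $t$ exactly when
\[
 \beta i^2+(1+\alpha\beta-t)i+\alpha=0,
\]
which holds for at most two values of $i$. This proves the claim.

Let $U=\frac1m\sum_i\one_{h_i}$ and $V=\frac1m\sum_i\one_{h_i+e}$, and put
$\epsilon=14/\sqrt m$. Then
\[
 A:=\Ex\Phi(h_i-h_j)=\|U\|^2=\|V\|^2\geq0,
\]
and Lemma~\ref{lem:spread} gives
\[
 \langle V,U\rangle=\Ex\Phi(h_i-h_j+e)\geq A-\epsilon,\qquad
 \langle V,\one_0\rangle=\Ex\Phi(h_i+e)\geq A-\epsilon\geq-\epsilon .
\]
The first inequality says that $\|U-V\|^2\leq2\epsilon$. By the second and
Cauchy--Schwarz,
\[
 \Ex\Phi(h_i)=\langle U,\one_0\rangle
 \geq\langle V,\one_0\rangle-\|U-V\|\geq-\epsilon-\sqrt{2\epsilon}.
\]
Finally, $|\Phi(h_i)-\Phi(1,1)|\leq1/m$ by Lemma~\ref{lem:inv}, so
\[
 \Phi(1,1)\geq-1/m-\epsilon-\sqrt{2\epsilon}\geq-21m^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Completing the Proof}

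\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=\lceil(22/\delta)^4\rceil$, so that $21m^{-1/4}<\delta$ and
$L!=K(\delta)$. Let $d^\star(E)\geq\delta$ and $n\in\Z$. Applying
Proposition~\ref{prop:key} to $\phi(x,y)=\phi_E(nx,y)$, we find integers $x,y$
with
\[
 xy=K(\delta),\qquad\phi_E(nx,y)>-\delta\geq-d^\star(E).
\]
By Lemma~\ref{lem:corr}, $(nx,y)\in E-E$. Hence $nK(\delta)\in P(E)$.
\end{proof}

\section{Applications}

It remains to prove the three corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:size}]
The upper bound follows from $\log L!\leq L\log L$ and $L=8m^5\ll\delta^{-20}$.
For a positive integer $q\leq1/\delta$, the set $E=q\Z\times\Z$ has density
$1/q\geq\delta$ and $P(E)=q\Z$, so $q\mid K_0(\delta)$. The lower bound now
follows from Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,r)\gg r$ for
$r\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
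Given $n\in\Z$, repeat the proof of Theorem~\ref{thm:main} with
$\phi(x,y)=\phi_E(nx+y,nx-y)$. This yields integers $x,y$ with $xy=K(\delta)$ and
$(nx+y,nx-y)\in E-E$, and
\[
 (nx+y)^2-(nx-y)^2=4nK(\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
As in \cite{GL}, pass to the preimage of $E$ in $\Z^2$, which has density
$|E|/N^2\geq\delta$. Apply Theorem~\ref{thm:main} and
Corollary~\ref{cor:squares} to it, and reduce modulo $N$. For any integer $k$,
the ideal $k\Z$ reduces to $\gcd(k,N)\Z_N$, which gives both inclusions.
\end{proof}

\end{document}
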